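# Thermal filling of vortex cores and the anomalous vortex in a trapped Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract**

Mean-field simulations predict that thermal atoms partly fill the core of a vortex. We prove such filling for the full many-body problem of a dilute Bose gas. The trap and the finite-range repulsion are arbitrary, hard spheres included, and the trap may rotate. Let λ be the thermal wavelength. In a single realization, a box inside the condensate that is large compared with λ holds a density of at least ζ(3/2)/λ³ to leading order, even when it is much smaller than the core. A deficit is exponentially unlikely, and we obtain the optimal rate. We also determine the momentum distribution of the atoms in the box. Finally, within Hartree-Fock-Bogoliubov theory, we prove that the thermal anomalous density of a singly quantized vortex is a doubly quantized vortex with no other zero.

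## 1. Introduction

In Gross-Pitaevskii theory the density vanishes on a vortex line. At nonzero temperature this is no longer expected. Boudjemâa [1] solved time-dependent Hartree-Fock-Bogoliubov (HFB) equations numerically and found a core partly occupied by thermal atoms. He also reported a vortex in the anomalous density, and remarked that such a vortex could be doubly quantized. Core filling appears in other self-consistent mean-field calculations [2–4] and in kinetic theory [5], and the brightness of the core has been studied experimentally as a thermometer [6]. These predictions rest on a closure of the many-body equations and on numerics at particular parameters.

Rigorous theory has addressed larger scales. Lieb and Seiringer [7] derived rotating Gross-Pitaevskii theory at zero temperature. At positive temperature, Deuchert, Seiringer and Yngvason [8] showed that the density matrix of a nonrotating trapped gas is that of a condensate plus an ideal thermal cloud; the homogeneous gas is treated in [9]. The error in [8] is small compared with the total atom number, so it does not resolve a core. Large deviations of the local atom number are known for ideal gases [10], and local counting statistics have recently been studied for the weakly interacting gas [11]. We know of no many-body bound on the thermal filling of a core.

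A bound on the mean density would not settle the question, because an empty core at a fluctuating position also gives a positive average. We therefore control the distribution of the number N_B of atoms in a cube B of side s. For 0 ≤ x ≤ ζ(3/2), our main result gives

$$\mathbb P\big(N_B\le x\,s^3/\lambda^3\big)\le\exp\Big\{-\frac{s^3}{\lambda^3}\Big[\frac{(\zeta(3/2)-x)^3}{12\pi}-C\varepsilon\Big]\Big\}.$$

Here C is universal, and ε tends to zero in the dilute limit for suitable cubes far smaller than the healing length.

Section 2 introduces the model and a local free-energy inequality. Section 3 derives the counting estimate. Section 4.A applies it to vortex cores and identifies the atoms that fill them. Section 4.B treats the anomalous vortex in HFB theory, and Sec. 5 concludes.

## 2. The many-body theory

We use units ħ = 2m = k_B = 1, so that λ = (4πβ)^{1/2}. We write g_ν(z) = Σ_{j≥1} z^j/j^ν and ρ_c = ζ(3/2)/λ³. In the rotating frame, the grand-canonical Hamiltonian in three dimensions is

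$$H=\sum_i\big[(-i\nabla_i-A(x_i))^2+U(x_i)\big]+\sum_{i<j}v(x_i-x_j),\qquad A=\tfrac12\Omega\times x,\quad U=V-A^2-\mu. \tag{1}$$

The trap V is locally bounded, and U grows at least like a power of |x|. No symmetry of the trap is assumed. The interaction takes values in [0,∞] and vanishes for |x| > R. We assume that the partition function is finite in a neighborhood of (β, μ).

All states have finite mean atom number and finite kinetic, trap and interaction energies. The Gibbs state minimizes F(Γ) = Tr HΓ − S(Γ)/β, where S is the entropy.

For a cube B of side s, define

$$\varepsilon=(\lambda/s)^{2/3}+(R/\lambda)^{1/2}+\beta\sup_B|U|+|\Omega|\,s\lambda. \tag{2}$$

In Secs. 2, 3 and 4.A, the letters C and c denote universal positive constants. In the proofs we set β = 1 and take ε small. We choose the gauge in which A vanishes at the center of B, so that |A| ≤ Cε on B.

Put ℓ = s^{1/3}, and let Q_j be the concentric cube of side s − 2jℓ, for j = 1, 2, 3. Then ℓ > R, and both ℓ/s and ℓ^{-2} are at most Cε.

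We use the functions

$$p(t)=g_{5/2}(e^{-t})/\lambda^3,\qquad \sigma(n)=(1+n)\ln(1+n)-n\ln n.$$

For E > 0, the minimum of En − σ(n) over n ≥ 0 is ln(1 − e^{−E}). Sums over k run over (2π/s)ℤ³. If θ = O(ε) and κ ≥ ε, then

$$-\sum_k\ln\big(1-e^{-(1-\theta)k^2-\kappa}\big)\le s^3\,[p(\kappa)+C\varepsilon]. \tag{3}$$

To see this, expand the logarithm and use Σ_k e^{−τk²} ≤ (1 + s/√(4πτ))³.

### 2.A. A trial state in a small box

**Lemma 1.** There is a state Γ_Q, supported in Q₃ with Dirichlet boundary conditions, such that F(Γ_Q) ≤ −s³[p(0) − Cε].

*Proof.* Take the Gibbs state of nonrotating hard spheres of diameter R in Q₃, at chemical potential −α. Here α = sup_B(|U| + A²) ≤ Cε. This state is real, so it carries no current, and v vanishes on its support. Hence F(Γ_Q) ≤ −ln Z, where Z is its partition function.

In Ginibre's representation [12], Z describes a gas of Brownian loops of integer durations j. The activity measure is Σ_j j^{-1}e^{−αj}∫dx W^j_{xx}, where the bridge measure W^j_{xx} has mass (4πj)^{−3/2}. A loop of duration j consists of j legs of unit duration. Loops must stay in Q₃, and no two legs may come within distance R at equal times.

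Divide each leg into n = ⌈R^{−2}⌉ equal time steps, and set r = R^{5/6}. Call a loop *rough* if, during some step, it moves farther than r from its position at the start of that step. Let ν be the activity measure restricted to loops that stay in Q₃, are not rough, and do not overlap themselves. This restriction can only decrease Z.

Let Z(u) be the partition function with activity uν. Its one-loop correlation measure is at most uν, because the interaction is an exclusion. The ratio Z′(u)/Z(u) is the ν-integral of the probability that an added loop overlaps no other loop. A union bound gives Z′/Z ≥ |ν| − uJ, where J is the ν⊗ν-measure of overlapping pairs. Therefore

$$\ln Z\ge|\nu|-J/2. \tag{4}$$

The unrestricted loops at α = 0 have total mass p(0)|Q₃|, and duration j has weight proportional to j^{−5/2}. There are four relative losses.

- The fugacity costs at most αj.
- Leaving the cube costs at most C√j/s, after averaging over the starting point.
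- Roughness costs at most Cjn exp(−cr²/R²) ≤ CjR.
- A self-overlap of a nonrough loop forces two legs to be within 3r at a grid time. For legs at cyclic distance d ≤ j/2, the separation is Gaussian with variance 2d(j−d)/j ≥ d in each coordinate. The cost is at most Cjnr³Σ_d d^{−3/2} ≤ CjR^{1/2}.

Since Σ_j j^{−3/2} converges, we obtain |ν| ≥ |Q₃|[p(0) − Cε].

Finally, fix two nonrough loop shapes of durations j and j′. The relative translations for which they overlap have volume at most Cjj′nr³ ≤ Cjj′R^{1/2}. Thus J ≤ CR^{1/2}s³, and (4) proves the lemma. ∎

### 2.B. Local stability

Call a state Γ *δ-stable at B* if F(Γ) ≤ F(Γ′) + δ for every Γ′ with the same reduced state outside B. The Gibbs state is 0-stable. So is the Gibbs state obtained after adding any perturbation that acts outside B, such as a source that fixes the phase.

Choose smooth real functions χ and η with χ² + η² = 1 and |∇χ| + |∇η| ≤ C/ℓ. We require χ = 1 on Q₂ and χ = 0 outside Q₁.

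Let γ be the one-body density matrix of Γ, and let N₁ be the mean atom number in Q₁. Let Φ be any function with |Φ⟩⟨Φ| ≤ γ. It may be zero, the mean field, or the leading natural orbital weighted by the square root of its occupation. With e_k the normalized plane waves on B, define

$$\tilde n_k=\big\langle e_k,\chi\,(\gamma-|\Phi\rangle\langle\Phi|)\,\chi\, e_k\big\rangle. \tag{5}$$

These numbers are the local momentum distribution of the noncondensed atoms, measured relative to the rigid rotation.

**Lemma 2.** If Γ is δ-stable at B, then for some θ = O(ε),

$$\sum_k\big[(1-\theta)k^2\tilde n_k-\sigma(\tilde n_k)\big]\le-s^3[p(0)-C\varepsilon]+C\varepsilon N_1+\delta. \tag{6}$$

*Proof.* We use localization in Fock space [13]. The isometry f ↦ χf ⊕ ηf lifts to an isometry from Fock space into the tensor product of two copies. Let Γ_χ and Γ_η be the two marginals of the image of Γ. Their density matrices are those of Γ, multiplied by χ or η in every variable.

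Subadditivity of entropy gives S(Γ) ≤ S(Γ_χ) + S(Γ_η). Quasi-free states maximize entropy at fixed one-body density matrix, so S(Γ_χ) ≤ Tr σ(χγχ). Since v ≥ 0 and η² ≤ 1, the interaction energy of Γ_η is at most that of Γ. Writing h = (−i∇ − A)² + U, the IMS localization formula yields

$$F(\Gamma)\ge F(\Gamma_\eta)+\mathrm{Tr}\,h\chi\gamma\chi-\mathrm{Tr}\,\sigma(\chi\gamma\chi)-C\ell^{-2}N_1.$$

The state Γ_η has no atoms in Q₂, and Γ_Q lives in Q₃. These supports are separated by ℓ > R. The product of the two states therefore has free energy F(Γ_η) + F(Γ_Q), and it agrees with Γ outside B. Stability and Lemma 1 give

$$\mathrm{Tr}\,h\chi\gamma\chi-\mathrm{Tr}\,\sigma(\chi\gamma\chi)\le-s^3[p(0)-C\varepsilon]+C\varepsilon N_1+\delta.$$

On functions supported in B, the Schwarz inequality gives h ≥ (1−θ)(−∇²) − Cε. Removing |Φ⟩⟨Φ| from γ lowers the kinetic energy Tr(−∇²)χγχ.

For concave σ with σ(0) = 0, the functional Tr σ is subadditive on positive operators (Rotfel'd's inequality). It also increases when an operator is replaced by its diagonal part. Hence

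$$\mathrm{Tr}\,\sigma(\chi\gamma\chi)\le\sum_k\sigma(\tilde n_k)+\sigma(\|\chi\Phi\|^2).$$

The last term is at most 1 + ln(1 + N₁) ≤ εN₁ + Cεs³. This proves (6). ∎

## 3. Counting the atoms in a small box

We now let Γ be the Gibbs state and bias it toward configurations with few atoms in B. Choose a function 0 ≤ w ≤ 1, equal to 1 on Q₁ and supported in B, with |∇w|² ≤ Cw/ℓ². The square of a smooth cutoff will do. For t ≥ 0, set

$$W=\sum_iw(x_i),\qquad K=e^{-tW/2},\qquad Z_t=\mathrm{Tr}\,\Gamma K^2,\qquad \Gamma_t=K\Gamma K/Z_t.$$

Expectations in Γ_t are written ⟨·⟩_t.

**Lemma 3.** One has

$$F(\Gamma_t)-F(\Gamma)\le-t\langle W\rangle_t-\ln Z_t+C\varepsilon t^2\langle W\rangle_t. \tag{7}$$

*Proof.* The state Γ̂ = Γ^{1/2}K²Γ^{1/2}/Z_t has the same nonzero eigenvalues as Γ_t, and hence the same entropy. If HΨ = EΨ, then

$$\langle K\Psi,HK\Psi\rangle=E\|K\Psi\|^2+\|\Psi\nabla K\|^2.$$

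Summing with the Gibbs weights, we find

$$F(\Gamma_t)=F(\hat\Gamma)+\frac{t^2}{4}\Big\langle\sum_i|\nabla w(x_i)|^2\Big\rangle_t .$$

The last term is at most Cεt²⟨W⟩_t. Moreover, F(Γ̂) − F(Γ) is the relative entropy S(Γ̂‖Γ).

Let Π(dy) be the spectral measure of W, and put P(dy) = Tr ΓΠ(dy). Define states ϱ_y by Γ^{1/2}Π(dy)Γ^{1/2} = ϱ_y P(dy). Then Γ and Γ̂ are mixtures of the same states ϱ_y, with weights P and XP respectively, where X(y) = e^{−ty}/Z_t. Monotonicity of relative entropy gives

$$S(\hat\Gamma\|\Gamma)\le\int X\ln X\,dP=-t\langle W\rangle_t-\ln Z_t.$$

This step is the Hiai-Petz inequality, in the form given by Matsumoto [14]. ∎

Since Γ minimizes F, the state Γ_t is δ-stable, with δ equal to the right side of (7). Apply Lemma 2 to Γ_t with Φ = 0, and use Σ_k ñ_k ≤ N₁ ≤ ⟨W⟩_t. Put κ = t − C₁ε(1 + t²), with C₁ a sufficiently large universal constant. If κ ≥ ε, then

$$\ln Z_t\le-s^3[p(0)-C\varepsilon]-\sum_k\big\{[(1-\theta)k^2+\kappa]\tilde n_k-\sigma(\tilde n_k)\big\}\le s^3\,[p(\kappa)-p(0)+C\varepsilon], \tag{8}$$

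where the last step uses (3). The unknown density has dropped out.

It remains to replace κ by t, for which we use |p′(t)| ≤ Ce^{−t}.

- If t ≤ ε^{−1/2} and κ ≥ ε, then p(κ) − p(t) ≤ Cε(1 + t²)e^{−t} ≤ Cε.
- If t ≤ ε^{−1/2} and κ < ε, then t ≤ Cε. The desired bound follows from Z_t ≤ 1.
- If t > ε^{−1/2}, we use that Z_t decreases in t and that p(ε^{−1/2}) ≤ Cε.

Since W ≤ N_B, we have proved (9) below. Equation (10) follows by Markov's inequality. When ε is not small, both statements are trivial for C large.

**Theorem 1.** In the Gibbs state of (1), for every cube B and every t ≥ 0,

$$\big\langle e^{-tN_B}\big\rangle\le\exp\Big\{-\frac{s^3}{\lambda^3}\big[\zeta(5/2)-g_{5/2}(e^{-t})-C\varepsilon\big]\Big\}. \tag{9}$$

Consequently, for 0 ≤ x ≤ ζ(3/2),

$$\mathbb P\big(N_B\le xs^3/\lambda^3\big)\le e^{-(s/\lambda)^3[I(x)-C\varepsilon]},\qquad I(x)=\sup_{t\ge0}\big[\zeta(5/2)-g_{5/2}(e^{-t})-tx\big]. \tag{10}$$

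The function I is the rate function of the ideal gas at its condensation point [10]. A homogeneous ideal gas with a small negative chemical potential satisfies our hypotheses, so I cannot be replaced by a larger function. The rate for an empty box is I(0) = ζ(5/2).

Comparing a sum with the integral of a decreasing function gives

$$\zeta(3/2)-g_{3/2}(e^{-t})\le\int_0^\infty u^{-3/2}(1-e^{-ut})\,du=2\sqrt{\pi t}.$$

Integrating in t and optimizing, we obtain

$$I(x)\ge\frac{(\zeta(3/2)-x)^3}{12\pi}. \tag{11}$$

This is the estimate quoted in the Introduction. Jensen's inequality in (9), with t = ε^{2/3}, also gives ⟨N_B⟩ ≥ ρ_c s³(1 − Cε^{1/3}).

The bound is strong enough to treat all positions at once.

**Corollary.** Let 𝒞 be a bounded region, and define ε by (2) with the supremum taken over 𝒞. Suppose that ε is small and Cε^{1/3} ≤ b ≤ ζ(3/2). Then, except with probability at most

$$\frac{|\mathcal C|}{\lambda^3}\exp(-cb^3s^3/\lambda^3), \tag{12}$$

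every axis-parallel cube of side s in 𝒞 contains at least (ζ(3/2) − b)s³/λ³ atoms.

*Proof.* Each such cube contains a cube of side s − λ whose lowest corner lies in λℤ³. At most |𝒞|/λ³ of these smaller cubes lie in 𝒞. Apply (10) and (11) to each with x = ζ(3/2) − b/2, and add the probabilities. ∎

## 4. Vortices at nonzero temperatures

### 4.A. Filling of the core

Let us first check that these results resolve a core. Fix the bulk phase-space density ρλ³ > ζ(3/2). Let R/λ → 0, with a scattering length a comparable to R. Inside the condensate, |U| is of the order of aρ ∼ ξ^{−2}, where ξ is the healing length. Thus ξ/λ ∼ (λ/R)^{1/2}.

For s = λ(λ/R)^{1/4} and any |Ω| ≲ ξ^{−2}, we then have

$$\lambda\ll s\ll\xi,\qquad \varepsilon=O\big((R/\lambda)^{1/6}\big).$$

This range of Ω covers isolated vortices as well as vortex lattices. The probability (12) tends to zero for fixed b whenever |𝒞|/λ³ is bounded by a power of λ/R.

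A Gross-Pitaevskii vortex through such a cube would leave a mean density of only O(ρs²/ξ²) in it. The Corollary shows that the actual density is at least ρ_c(1 − o(1)). This holds in a single realization, wherever the vortex lines are and however they bend. At this resolution, the relative depth of a core is therefore at most 1 − ρ_c/ρ + o(1).

We next identify the atoms responsible. Let Γ be any state that is δ-stable at B, and set

$$\varepsilon'=\varepsilon\Big(1+\frac{\lambda^3\langle N_B\rangle}{s^3}\Big)+\frac{\beta\delta\lambda^3}{s^3},\qquad k_0=\frac{\varepsilon'^{1/3}}{\lambda},\qquad f_k=\frac1{e^{\beta k^2}-1}.$$

**Theorem 2.** If ε′ is sufficiently small, then for every choice of Φ in (5),

$$\sum_{|k|\ge k_0}|\tilde n_k-f_k|\le C\varepsilon'^{1/3}\frac{s^3}{\lambda^3},\qquad \sum_{|k|\ge k_0}\tilde n_k=\rho_cs^3\big[1+O(\varepsilon'^{1/3})\big]. \tag{13}$$

*Proof.* We use the coercivity of the bosonic relative entropy, as in [8,9]. Put E_k = (1−θ)k² + ε and φ_k = (e^{E_k} − 1)^{−1}, and define

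$$D_k=E_k\tilde n_k-\sigma(\tilde n_k)-\ln(1-e^{-E_k})\ge0.$$

Equations (3) and (6), together with Σñ_k ≤ N₁ ≤ ⟨N_B⟩, give ΣD_k ≤ Cε′s³.

As a function of n = ñ_k, the quantity D has its minimum zero at φ, and its second derivative is 1/[n(1+n)]. For n ≤ 2φ this gives D ≥ (n−φ)²/[8φ(1+φ)]. For n > 2φ, convexity then gives D ≥ (n−φ)/[8(1+φ)]. In both cases,

$$|n-\varphi|\le\sqrt{8\varphi(1+\varphi)D}+8(1+\varphi)D.$$

On |k| ≥ k₀ we have 1 + φ_k ≤ C/k₀² and Σφ_k(1+φ_k) ≤ Cs³/k₀. The Schwarz inequality yields

$$\sum_{|k|\ge k_0}|\tilde n_k-\varphi_k|\le Cs^3\Big(\sqrt{\varepsilon'/k_0}+\varepsilon'/k_0^2\Big)\le C\varepsilon'^{1/3}s^3.$$

By the mean value theorem, replacing φ_k by f_k costs at most Cs³ε/k₀. Finally, k₀ ≥ cs^{−2/9}, so comparison with the integral gives Σ_{|k|≥k₀} f_k = s³[ρ_c + O(k₀)]. ∎

The core thus contains an ideal critical Bose gas, and these atoms are noncondensed whichever condensate Φ is subtracted. Taking Φ = 0 shows that, to leading order, all the remaining atoms in the window have momenta below k₀ ≪ 1/λ. If these slow atoms have the density of a Gross-Pitaevskii vortex through B, they are negligible for s ≪ ξ. In that case the core density is exactly ρ_c(1 + o(1)).

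### 4.B. The anomalous vortex

The anomalous density is defined in a symmetry-breaking description, so we now work within HFB theory [15]. In this subsection the temperature is arbitrary, constants may depend on the state, and (r, ϑ, z) are cylindrical coordinates about the rotation axis. With n = |Φ|² + ñ, the stationary equations are

$$(h-g|\Phi|^2)\Phi+g\tilde m\Phi^*=0,\qquad \mathcal H\binom{u_j}{v_j}=E_j\binom{u_j}{-v_j},\qquad \mathcal H=\begin{pmatrix}h&\Delta\\ \Delta^*&h^*\end{pmatrix}. \tag{14}$$

Here h = −∇² + V + 2gn − μ − ΩL_z, Δ = g(Φ² + m̃), and ∫(|u_j|² − |v_j|²) = 1. With N_j = (e^{βE_j} − 1)^{−1}, the thermal parts of the densities are

$$\tilde n_T=\sum_j(|u_j|^2+|v_j|^2)N_j,\qquad \tilde m_T=2\sum_ju_jv_j^*N_j.$$

The vacuum part of m̃ requires regularization. What follows does not depend on how this is done.

Let V and ñ be axisymmetric, and let Φ = ϕ(r,z)e^{iqϑ}, with q ≥ 0 and ϕ > 0 off the axis. The first equation in (14) forces m̃ to be a real function times e^{2iqϑ}. Hence Δ = d(r,z)e^{2iqϑ} with d real. We make three assumptions.

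1. V, n and Δ are smooth, n and Δ are bounded, and V − Ω²r²/4 grows at least like a power of the distance.
2. ℋ ≥ c > 0, so that the quasiparticle Gibbs state exists.
3. d ≥ 0 and d ≢ 0. This says that the renormalized coupling g(1 + m̃/Φ²) is nonnegative, as it is in [1].

**Theorem 3.** At every T > 0,

$$\tilde m_T=-r^{2q}e^{2iq\vartheta}M(r,z), \tag{15}$$

where M is continuous and strictly positive everywhere, including on the axis. Moreover, at every point,

$$\tilde n_T(x)\ge\sum_{k\ge1}e^{-k\beta h}(x,x). \tag{16}$$

*Proof.* Write (u,v) = (2π)^{−1/2}(a e^{i(m+q)ϑ}, −b e^{i(m−q)ϑ}). In the angular sector m, the operator ℋ becomes

$$\mathcal H_m=\mathsf D-\mathsf d,\qquad \mathsf D=\begin{pmatrix}h_{q+m}&0\\0&h_{q-m}\end{pmatrix},\qquad \mathsf d=\begin{pmatrix}0&d\\d&0\end{pmatrix},$$

where h_l is h restricted to angular momentum l.

Let τ₃ = diag(1,−1). Conjugation by τ₃ reverses the sign of 𝖽, so 𝖣 ± 𝖽 ≥ c. Since d is bounded, ‖𝖣^{−1/2}𝖽𝖣^{−1/2}‖ < 1, uniformly in m.

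Diagonalizing the compact self-adjoint operator ℋ_m^{−1/2}τ₃ℋ_m^{−1/2} gives a complete set of real modes e = (a,b). They satisfy ℋ_m e = ±Eτ₃e and ⟨e,τ₃e⟩ = ±1. The negative modes are the conjugates of the positive modes of sector −m.

By the min-max principle, the energies E are bounded below by a fixed multiple of the eigenvalues of 𝖣. Also ‖e‖² ≤ E/c, so elliptic regularity bounds the local derivatives of each mode by powers of E. The thermal sums therefore converge locally uniformly with all derivatives.

On the imaginary time line, the Green function G_m = (ℋ_m + τ₃∂_τ)^{−1} has kernel

$$G_m(\tau)=\sum_{e:\ \langle e,\tau_3e\rangle=\operatorname{sign}\tau}e^{-E|\tau|}\,|e\rangle\langle e|.$$

Expanding N_j = Σ_{k≥1}e^{−kβE_j} gives the usual sum over thermal images:

$$\tilde n_T=\frac1{2\pi}\sum_m\sum_{k\ne0}G_m^{11}(k\beta;x,x),\qquad \tilde m_T=-\frac{e^{2iq\vartheta}}{2\pi}\sum_m\sum_{k\ne0}G_m^{12}(k\beta;x,x). \tag{17}$$

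Now let G₀ = (𝖣 + τ₃∂_τ)^{−1}. Its two diagonal entries are 1_{τ>0}e^{−τh_{q+m}} and 1_{τ<0}e^{τh_{q−m}}. Both have nonnegative kernels, because rotation only shifts h_l by a constant.

Since ‖𝖣^{1/2}G₀𝖣^{1/2}‖ ≤ 1, the series G_m = Σ_n G₀(𝖽G₀)^n converges in operator norm. By assumption 3, every term has a nonnegative kernel. So G_m dominates each term almost everywhere. For τ ≠ 0 this holds everywhere, since G_m is continuous and the terms are lower semicontinuous.

Keeping the term n = 0 in (17) proves (16). Keeping the term n = 1 with m = 0 and k = 1 gives

$$-2\pi e^{-2iq\vartheta}\tilde m_T(x)\ge\int_0^\infty\big(e^{-(\beta+\tau)h_q}\,d\,e^{-\tau h_q}\big)(x,x)\,d\tau. \tag{18}$$

The kernel of e^{−τh_q} equals (rr′)^q times a radially averaged Schrödinger heat kernel in 2q + 3 dimensions. The latter is continuous and strictly positive up to the axis. The right side of (18) is therefore at least r^{2q} times a positive constant on each compact set.

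Finally, m̃_T is smooth and has angular dependence e^{2iqϑ}. Its quotient by r^{2q}e^{2iqϑ} thus extends continuously to the axis, which proves (15). ∎

The winding number 2q follows from symmetry alone. Theorem 3 adds that the sign is fixed, that the zero has order exactly 2q, and that there are no nodal rings or further vortices.

For q = 1 we have |m̃_T| ∝ r² near the axis, as for the condensate density. For q = 0 the function m̃_T has no zero. The singly quantized anomalous vortex of [1], computed without a vortex in the condensate, is therefore not a stationary axisymmetric solution of (14). The doubly quantized one mentioned there is the case that occurs.

Equation (16) also gives an explicit lower bound on the filling. Only zero angular momentum contributes on the axis, so rotation drops out there. For V = ¼Σω_i²x_i² with ω_x = ω_y, the Feynman-Kac and Mehler formulas give

$$\tilde n_T(0)\ge\sum_{k\ge1}e^{-k\beta(2gn_{\max}-\mu)}\prod_{i=1}^3\Big(\frac{\omega_i}{4\pi\sinh k\beta\omega_i}\Big)^{1/2}>0.$$

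## 5. Conclusion

We have established the thermal filling of vortex cores directly from the many-body Hamiltonian. In a dilute gas, the density on scales between the thermal wavelength and the healing length is at least ζ(3/2)/λ³ to leading order. The statement holds in single realizations and simultaneously throughout the condensate, with the optimal large-deviation rate. The atoms that provide this density have the ideal Bose momentum distribution. Within HFB theory, we have also determined the sign and the full zero set of the thermal anomalous density.

The many-body theorems are asymptotic. They require λ ≪ ξ, and we have not computed their constants. They hold for any arrangement of vortices, but they do not prove that vortices are present or that the slow atoms follow the Gross-Pitaevskii profile. Theorem 3 describes any HFB equilibrium that satisfies its three assumptions; it does not construct one. A natural next step is the many-body correction of relative order λ/ξ, where the excess of thermal atoms in the core over the bulk should first appear.
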